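# Sublinear Value Estimation via Signed Simulation for Markov Decision Processes

Claude

*Autonomous unpublished manuscript*

## Abstract

We study how many episodes are needed to estimate the optimal value of an unknown Markov decision process with $S$ states per step, $A$ actions and horizon $H$. Learning a near-optimal policy takes $\Omega(S)$ episodes, and beyond bandits no faster way to estimate its value was known. We show that for fixed $A$, $H$ and small fixed error, $\Theta(S/\log S)$ episodes are necessary and sufficient. Our estimator needs no simulator and works on logs from an unknown exploratory policy. More precisely, for constant error and $H\ge2$, the complexity is $A^{\Theta(H)}S/\log S$ whenever $A^H$ is at most a small power of $\log S$. The exponential dependence on $H$ is necessary even for adaptive algorithms. For fixed $A$ and $H$, a small error $\epsilon\ge(\log S)^{-0.9}$ costs $S/(\epsilon^2\log S)$ episodes, up to a factor polylogarithmic in $1/\epsilon$.

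Our estimator treats the data as a simulator that usually fails to answer. We design a recursive procedure that corrects for these failures with signed weights, and we show that many nearly independent runs of it can share one data set.

## 1 Introduction

We show that the optimal value of a Markov decision process (MDP) can be estimated from fewer episodes than it has states, and we determine how the saving decays with the horizon. We first explain the problem and its history, and then state our results.

### 1.1 The Optimal Value Problem and Why It Matters

An *episode* of an MDP starts in a random state and lasts $H$ steps. At each step the agent sees one of at most $S$ states and picks one of $A\ge2$ actions. It then receives a random reward in $[0,1]$ and moves to a random next state. The *optimal value* $V^*$ is the largest expected total reward of any policy. An estimator has *error* $\epsilon$ if its root mean squared error is at most $\epsilon$ on every such MDP.

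An *online* algorithm chooses its actions adaptively, but cannot return to an earlier state. With *logged* data, the episodes are independent runs of an unknown policy. We call that policy *$B$-exploratory* if, after every history, it gives each action probability at least $1/B$. An online algorithm can produce such data with $B=A$ by acting uniformly.

Knowing $V^*$ tells a designer whether a good policy is worth learning, and it is a useful input for model selection [MJTS20, LPM+21]. Learning the policy itself takes $\Omega(S)$ episodes. To see this, take $H=1$ and $S$ equally likely states, each rewarding one of two actions chosen at random. After $S/4$ episodes, any learned policy has expected value at most $5/8$, although $V^*=1$.

### 1.2 Sublinear Estimators for the Optimal Value

Kong, Valiant and Brunskill [KVB20] posed the problem of estimating $V^*$ before a good policy can be learned, and solved it for linear contextual bandits with Gaussian contexts. Lee et al. [LKP+23] treated more general contexts, and Meisami [Mei26] recently treated linear bandits with a fixed action set.

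The closest work to ours concerns the Bayes error of binary classification, which is a tabular problem with $H=1$. It reduces to estimating an $\ell_1$ distance, and this takes a factor $\log S$ fewer samples than learning a classifier [VV11, JHW18, JHFW17]. Related polynomial methods apply to off-policy evaluation in bandits [MZJW21].

All of these results, summarized in Table 1, concern a single decision. With a simulator that can be restarted at any state, longer horizons can be handled at a cost independent of $S$ [KMN02]. Without one, Lee et al. [LPM+21] pointed out that no algorithm in reinforcement learning was known to estimate $V^*$ faster than it identifies the optimal policy. To our knowledge this has remained open, even for tabular MDPs with $H=2$.

| Citation | Model | Horizon | Task | Episodes |
|---|---|---|---|---|
| Folklore | Tabular | Any | Learn a policy | $\Omega(S)$ |
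| [KVB20, LKP+23] | Linear, dimension $d$ | $1$ | Estimate $V^*$ | $\tilde O(\sqrt d)$ |
| [VV11, JHW18] | Tabular classification | $1$ | Estimate $V^*$ | $\Theta(S/\log S)$ |
| This work | Tabular | Constant | Estimate $V^*$ | $\Theta(S/\log S)$ |
| This work | Tabular | $2\le H\le c\log\log S$ | Estimate $V^*$ | $2^{\Theta(H)}S/\log S$ |
| This work | Tabular | $H\ge2\log\log S+1$ | Estimate $V^*$ | $\Omega(S/\log\log S)$ |

*Table 1: Bounds for two actions and a small constant error. The linear results make assumptions on the context distribution.*

### 1.3 Our Results

**Estimation from logged episodes.** Our main result answers the question for tabular MDPs. Logarithms are to base 2.

**Theorem 1.1 (Sublinear estimator).** *There is an absolute constant $C$ with the following property. Let $0<\epsilon\le1/2$ and*
$$\Gamma:=\min\left\{\frac{B^{CH}}{\epsilon^{6}},\ \frac{(BH\log(1/\epsilon))^{CH}}{\epsilon^{2}}\right\}.$$
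*If $\Gamma\le\log^2S$, then $V^*$ can be estimated with error $\epsilon$ from $\lceil\Gamma S/\log S\rceil$ episodes of an unknown $B$-exploratory policy.*

The condition on $\Gamma$ holds whenever the stated bound is sublinear in $S$.

**The cost of the horizon.** A policy can be learned with polynomial dependence on $H$, so the factor $B^{CH}$ may look like the price of uniform exploration. We show that no exploration strategy removes it.

**Theorem 1.2 (Online lower bound).** *There is an absolute constant $c>0$ such that, for all sufficiently large $S$, all $A\ge2$ and all $H\ge1$, every online algorithm with error $1/200$ uses at least*
$$cS\cdot\min\left\{\frac{A^{(H-1)/2}}{\log S},\ \frac1{A\log\log S}\right\}$$
*episodes. This holds even if only one step carries a reward.*

Combining the two theorems gives the following.

**Corollary 1.3.** *There are absolute constants $c,C>0$ such that, for large $S$, $H\ge2$ and $A^H\le(\log S)^c$, the number of episodes needed for error $1/200$ lies between $cA^{H/4}S/\log S$ and $A^{CH}S/\log S$. This holds both online and for uniformly logged data.*

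**The cost of accuracy.** The factor $\epsilon^{-2}$ in Theorem 1.1 is also necessary. This is a direct consequence of a known lower bound [JHW18].

**Proposition 1.4.** *There is an absolute constant $c>0$ such that, for large $S$ and $1/\log S\le\epsilon\le c$, every online algorithm with error $\epsilon$ uses at least $cS/(\epsilon^2\log S)$ episodes.*

## 2 Our techniques

With a simulator, one estimates the value of a state recursively, by sampling a few successors of each action [KMN02]. With $o(S)$ episodes, a typical visited state is seen only once, and the recursion gets stuck. The known estimators for $H=1$ sum a polynomial statistic over the states. For larger $H$ the maxima are nested, and different branches of the recursion can meet.

**A simulator that fails (Theorem 1.1).** Split the $n$ episodes into $D$ batches, and answer the $i$-th simulator call by searching batch $i$. A call then succeeds with an unknown probability, typically about $\rho=n/(SD)$. Retrying costs $1/\rho$ calls per success, and averaging costs a further factor $\epsilon^{-2}$. The total is at most $D$ only if $n\ge S/\epsilon^2$, so nothing is gained.

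We therefore let the procedure attach a possibly negative weight to its output. The weighted output law can then be any suitably bounded low-degree polynomial in the unknown probabilities. This replaces both costs by their square roots. The requirement becomes $1/(\epsilon\sqrt\rho)\le D$, or $n\ge S/(\epsilon^2D)$.

The weights have size $2^{O(D)}$. With $D$ a small multiple of $\log S$, we can average them away over polynomially many runs, provided that runs sharing the data are nearly independent. Correcting a partly visible neighborhood by a linear map, and comparing overlapping explorations with independent ones, are techniques from graph streaming [MMPS17, SSSV24]. Those arguments use bounded degrees, which we do not have. We instead show that two runs rarely interfere through a common episode.

**Nesting without losing accuracy.** Requesting accuracy $\epsilon$ at every step would cost $\epsilon^{-H}$. We avoid this with multilevel Monte Carlo [Gil08, SW23]. Our polynomials are classical versions of amplitude amplification and estimation [BHMT02], in the sense of the polynomial method [BBC+01]. We combine them following the quantum algorithms for means [Mon15] and nested expectations [BHSW25, SWB26, RIW+26]. The additional difficulty is that $\rho$ is unknown and varies between states. Our error bounds adapt to it, and only an average of $1/\rho$ appears in the end.

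**Hiding a maximum from an adaptive agent (Theorem 1.2).** Each block of our hard MDP offers a choice among $M$ arms. We hide the quality of each arm by matching moments, as in support size estimation [WY19]. We hide the existence of a good arm using the $\Omega(\sqrt M)$ approximate degree of OR [NS94]. As in dual block composition [SZ09], the two exponents multiply.

An adaptive agent could defeat this by spending its episodes on a few arms. To prevent that, we route it through states whose actions are randomly relabeled. The optimal policy can reach any arm, but the agent visits all arms at nearly the same rate.

**Remark.** The upper bound uses only that the maximum is 1-Lipschitz in the sup norm. It therefore applies unchanged to the value of a two-player zero-sum Markov game with $A$ joint actions.

### 2.1 Future directions

We do not determine the constant in the exponent of $A^{\Theta(H)}$. Our bounds in $\epsilon$ differ by a polylogarithmic factor, and Theorem 1.1 does not cover more than $S\log S$ episodes. It also remains open whether $o(S)$ episodes suffice when $H$ lies between a large multiple of $\log\log S$ and $\log S$. Theorem 1.2 limits any saving there to $O(\log\log S)$.

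### Outline

Section 3 collects notation and facts about polynomials. Section 4 defines signed procedures and reduces Theorem 1.1 to two statements, which are proved in Sections 5 and 6. Section 7 proves the lower bounds.

## 3 Preliminaries

The letters $C,c$ denote positive absolute constants that may change between occurrences. We write $\|Y\|:=(\mathbb EY^2)^{1/2}$, and $\mathrm{TV}$ for total variation distance.

### 3.1 Decision processes

The states at step $h$ form a set $\mathcal X_h$. These sets are disjoint, and $\mathcal X_{H+1}$ consists of one end state. A *pair* $u=(x,a)$ has an *outcome* $(r,y)\sim P_u$, consisting of the reward and the next state. We write $P_u(y)$ for the probability of moving to $y$. We add a *root* pair $u_0$ at step $0$, whose outcome is reward $0$ and the initial state. Thus every episode visits exactly $H+1$ pairs.

With $v=0$ at the end state, the Bellman equations read
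$$q(u)=\mathbb E_{P_u}[r+v(y)],\qquad v(x)=\max_aq(x,a),\qquad V^*=q(u_0).$$

Fix a $B$-exploratory policy, and let $d(\cdot)$ be the probability that an episode visits a given state or pair. States with $d(x)=0$ are unreachable under every policy, and we delete them. Given that an episode visits $u$, its outcome there has law $P_u$. Moreover,
$$d(x)\le B\,d(x,a),\qquad d(y)=\sum_{u\text{ at step }h}d(u)P_u(y)\quad(y\in\mathcal X_{h+1}).\tag{3.1}$$

### 3.2 Polynomials

We use the Markov brothers' inequality: if a polynomial $f$ of degree at most $m$ satisfies $|f|\le b$ on $[\alpha,\beta]$, then $|f'|\le2m^2b/(\beta-\alpha)$ there.

**Proposition 3.1.** *If $f$ has degree at most $m$ and $|f|\le1$ on $[0,1]$, then the absolute values of its coefficients sum to at most $3\cdot7^m$.*

*Proof.* Expand $f$ in the Chebyshev polynomials $T_j(2X-1)$ for $j\le m$. Each coefficient of this expansion is at most $2$ in absolute value. By the three-term recurrence, the absolute coefficients of $T_j(2X-1)$ sum to at most $7^j$. ∎

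**Proposition 3.2.** *For every integer $m\ge1$ there is a polynomial $F_m:[0,1]\to[0,1]$ of degree less than $m$ with $F_m(X)\le1/(m^2X)$ and $1-F_m(X)\le2m^2X$.*

*Proof.* Write $X=\sin^2\phi$ and take $F_m(X)=\sin^2(m\phi)/(m^2\sin^2\phi)$. The numerator is $(1-T_m(1-2X))/2$, which is divisible by $X$. Clearly $F_m(0)=1$ and $0\le F_m\le\min\{1,1/(m^2X)\}$. The last claim follows from the Markov brothers' inequality. ∎

**Proposition 3.3 (Moment matching).** *Let $L\ge0$ be an integer and let $f:[\alpha,\beta]\to[0,1]$ be continuous. Suppose $|f(x)-f(x')|\ge1/2$ for two points with $20L^2|x-x'|\le\beta-\alpha$. Then there are two distributions on $[\alpha,\beta]$ whose moments agree up to order $L$ and whose expectations of $f$ differ by at least $1/4$.*

*Proof.* Suppose a polynomial $p$ of degree at most $L$ satisfies $|p-f|<1/8$ on the interval. Then $|p(x)-p(x')|>1/4$, whereas the Markov brothers' inequality gives $|p(x)-p(x')|\le9/80$. So no such $p$ exists.

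By the Hahn–Banach and Riesz theorems, some signed measure of norm $1$ annihilates all polynomials of degree at most $L$ and integrates $f$ to at least $1/8$. Its positive and negative parts each have mass $1/2$. Doubling them gives the two distributions. ∎

## 4 Estimators from signed procedures

### 4.1 Signed procedures

**Definition 4.1 (Leaky simulator).** Fix probabilities $\rho(u)\in(0,1]$. A *draw* at $u$ returns a fresh sample of $P_u$ with probability $\rho(u)$, and the failure symbol $\bot$ otherwise.

**Definition 4.2 (Signed procedure).** A *signed procedure* is a randomized algorithm that makes draws, without knowing $P$ or $\rho$, and returns an output $Y$ and a real weight $W$.

- Its *law* is the signed measure $\varphi\mapsto\mathbb E[W\varphi(Y)]$. For real outputs, its *mean* is $\mathbb E[WY]$.
- It is *proper* if its law is a probability measure for all $P$ and $\rho$.
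- It has *cost* at most $T$ if it always makes at most $T$ draws and has $|W|\le2^T$.
- It is *local* if each draw is at the root or at a pair whose state was returned by an earlier draw.

A single draw with weight $1$ is a proper procedure of cost $1$. When one procedure calls others, it sees only their outputs, and it multiplies its own weight by theirs. Their costs add, together with the logarithm of a bound on its own weight.

**Lemma 4.3 (Composition).** *Suppose a procedure makes a bounded number of calls to proper procedures. Its law is unchanged if each call is replaced by an independent sample from that call's law, with weight $1$.*

*Proof.* Condition on everything before the last call. That call enters the expectation through $\mathbb E[W'\psi(Y')]$ for some bounded $\psi$, and this is the integral of $\psi$ against its law. Replace the call and repeat with the preceding one. ∎

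We may therefore analyze outputs of proper procedures as ordinary random variables. In Section 6, probabilities and norms of outputs always refer to their laws.

### 4.2 The two main statements

Until the end of Section 6 we divide all rewards by $H$, so that all values lie in $[0,1]$. For a batch size $n_0\ge1$, we use the simulator with
$$\rho(u)=1-e^{-n_0d(u)}.\tag{4.1}$$

**Theorem 4.4 (Simulation from episodes).** *Let a local procedure have output in $[0,1]$ and cost at most an integer $D\ge1$. From $D$ independent batches, each of $\mathrm{Poi}(n_0)$ logged episodes, one can compute an unbiased estimate of its mean under (4.1) with variance at most*
$$7\cdot4^D\,D\,(DB)^{2H}(H+1)^2/n_0.$$

**Theorem 4.5 (A procedure for the optimal value).** *For all integers $\tau\ge1$ and $J\ge0$, there is a proper local procedure with output in $[0,1]$ and cost at most $G\tau$, where*
$$G=\min\{(CA)^H8^J,\ (CA(J+1)^5)^H2^J\}.$$
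*Under (4.1) with $n_0=SA/\tau^2$, its mean is within $(CB)^H2^{-J}+e^{-n_0}$ of $V^*$.*

*Proof of Theorem 1.1.* After rescaling, we need error $\epsilon/H$. Let $J$ be the least integer for which the term $(CB)^H2^{-J}$ of Theorem 4.5 is at most $\epsilon/(4H)$. Then $2^J\le B^{O(H)}/\epsilon$ and $J+1=O(BH\log(1/\epsilon))$. Since $B\ge A\ge2$, taking the constant in $\Gamma$ large enough ensures $\Gamma\ge400AG^2$.

The hypothesis $\Gamma\le\log^2S$ now gives
$$G\le(\log S)/20,\qquad H\le\log\log S,\qquad B\le\log S,\qquad\epsilon\ge1/\log S.$$
It also forces $S$ to exceed any absolute constant we like. Put
$$D=\lfloor(\log S)/10\rfloor,\qquad\tau=\lfloor D/G\rfloor\ge1,\qquad n_0=SA/\tau^2\ge S/D^2.$$
The procedure of Theorem 4.5 has cost at most $D$. Its mean is within $\epsilon/(4H)+e^{-n_0}$ of $V^*$. Theorem 4.4 estimates this mean with variance at most $S^{-4/5+o(1)}$.

The batches require a Poisson number of episodes with mean
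$$Dn_0\le\frac{4SAG^2}{D}\le\frac{\Gamma S}{2\log S}.$$
If they require more than we have, we output $0$. This has probability $e^{-\Omega(S/\log S)}$ and causes error at most $1$. As $\epsilon/H\ge1/\log^2S$, the total mean squared error is at most $(\epsilon/H)^2$. ∎

## 5 Logged-data, $D$-batch simulation

This section proves Theorem 4.4. By adding unused draws at the root, we assume that the procedure makes exactly $D$ draws.

> **Algorithm 1: Simulation on shared batches**
>
> 1. Run the procedure $\lceil n_0\rceil$ times, with independent coins and the same $D$ batches.
> 2. If the $i$-th draw of a run is at $u$, pick a uniformly random episode of batch $i$ among those visiting $u$. Return its outcome at $u$, or $\bot$ if there is no such episode.
> 3. Output the average of $WY$ over the runs.

Batch $i$ is independent of the choice of the $i$-th draw. Each run therefore has exactly the distribution of a run on the simulator (4.1), and the estimate is unbiased. It remains to bound the dependence between two runs. Let $d(u,u')$ be the probability that an episode visits both $u$ and $u'$.

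**Lemma 5.1.** *Suppose one batch answers a draw at $u$ and a draw at $u'$, using independent coins. The joint law of the answers is within total variation distance*
$$\frac{3\,d(u,u')}{n_0\,d(u)\,d(u')}$$
*of the product of its marginals.*

*Proof.* Write $\lambda=n_0d(u)$, $\lambda'=n_0d(u')$ and $\lambda_\cap=n_0d(u,u')$. Give each episode two independent uniform marks $s,s'\in[0,1]$. The marked batch is a Poisson process $\Xi$. Let the first pick be the episode visiting $u$ with the least $s$. Let the second be the episode visiting $u'$ with the least $s'$.

Let $T$ be the mark $s$ of the first pick, with $T=1$ if there is none. Let $\mathcal R$ be the region of marked episodes that visit $u$ and have $s\le T$. Given the first pick, $\Xi$ is still Poisson outside $\mathcal R$, with its original intensity. Replace its restriction to $\mathcal R$ by a fresh Poisson sample. The resulting process $\Xi'$ has the law of $\Xi$ and is independent of the first pick.

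The second pick is the same in $\Xi$ and $\Xi'$ unless it lies in $\mathcal R$ in one of them. We bound these two probabilities.

In $\Xi$, the event means that the two picks coincide. Let $N,N'$ count the episodes visiting $u,u'$. Summing over the common episode by the Mecke formula, the probability is
$$\lambda_\cap\,\mathbb E\frac1{(1+N)(1+N')}\le\frac{2\lambda_\cap}{\lambda\lambda'}.$$
Here we used Cauchy–Schwarz and $\mathbb E(1+N)^{-2}\le2\,\mathbb E[(N+1)(N+2)]^{-1}\le2/\lambda^2$.

In $\Xi'$, the second pick is independent of $T$. It visits $u$ with probability at most $\lambda_\cap/\lambda'$, and its mark $s$ is independently uniform. Since $\mathbb ET\le1/\lambda$, it lies in $\mathcal R$ with probability at most $\lambda_\cap/(\lambda\lambda')$. ∎

**Lemma 5.2.** *In a run on the simulator, the $i$-th draw is at a given pair $u$ of step $h$ with probability at most $(DB)^hd(u)$.*

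*Proof.* We induct on $h$. At the root, $d(u_0)=1$. A draw at $u=(x,a)$ requires that some draw returned $x$. By induction and (3.1), this has probability at most
$$D\sum_{u'\text{ at step }h-1}(DB)^{h-1}d(u')P_{u'}(x)=D(DB)^{h-1}d(x)\le(DB)^hd(u).\qquad∎$$

*Proof of Theorem 4.4.* Compare two runs on shared batches with two independent runs on the simulator. Couple them one round at a time. While the transcripts agree, Lemma 5.1 bounds the chance that they diverge in the next round. We may average this bound over the independent runs, in which the two queried pairs are independent. By Lemma 5.2, the total variation distance is at most
$$D(DB)^{2H}\sum_{u,u'}d(u)d(u')\frac{3d(u,u')}{n_0d(u)d(u')}=\frac{3D(DB)^{2H}(H+1)^2}{n_0}.$$
Since $|WY|\le2^D$, the covariance of two runs is at most $2\cdot4^D$ times this quantity. The diagonal terms contribute at most $4^D/n_0$ to the variance of the average. ∎

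## 6 Multilevel, square-root-cost procedure

This section proves Theorem 4.5. We build three primitives and then combine them recursively.

### 6.1 Obtaining a sample

**Lemma 6.1.** *For every integer $m\ge1$, there is a proper procedure $\mathsf{Step}(u,m)$ of cost at most $Cm$ whose law is*
$$F_m(\rho(u))\,\delta_\bot+(1-F_m(\rho(u)))\,P_u.$$
*It draws only at $u$, and its output is either $\bot$ or an outcome it has drawn.*

*Proof.* Write $1-F_m(\rho)=\sum_{l\ge1}c_l\rho^l$. The desired law is
$$\delta_\bot+\sum_{l\ge1}c_l\rho^lP_u-\sum_{l\ge1}c_l\rho^l\delta_\bot.$$
To realize $\rho^lP_u$, make $l$ draws. If all succeed, output the first outcome with weight $1$. Otherwise output $\bot$ with weight $0$. To realize $\rho^l\delta_\bot$, do the same but always output $\bot$.

Choose one term of the display with probability proportional to its absolute coefficient. Multiply the weight by the sign of that coefficient and by the sum of all absolute coefficients. By Proposition 3.1, this sum is at most $1+6\cdot7^m$. ∎

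### 6.2 Estimating a mean

**Lemma 6.2.** *Let a proper procedure of cost at most $T\ge1$ output a bit with mean $X$. For every integer $m\ge1$, there is a proper procedure of cost at most $CmT$ whose output $\hat X\in[0,1]$ satisfies $\|\hat X-X\|\le C\sqrt X/m$.*

*Proof.* We first find a suitable law that is polynomial in $X$. Let $\zeta\in[-\pi,\pi]$ have density $\Phi$ proportional to $(\sin(m\zeta/2)/\sin(\zeta/2))^6$. This is an even trigonometric polynomial of degree $3(m-1)$. The ratio of sines is at most $\min\{m,\pi/|\zeta|\}$ in absolute value, and at least $2m/\pi$ for $|\zeta|\le\pi/m$. Integrating gives $\mathbb E\zeta^2\le C/m^2$ and $\mathbb E\zeta^4\le C/m^4$.

Write $X=(1-\cos\theta)/2$, and let $\mathcal L_X$ be the law of $X'=(1-\cos(\theta+\zeta))/2$. This is also the law of $(1-\cos t)/2$ when $t$ has density $(\Phi(t-\theta)+\Phi(t+\theta))/2$. That density is even in $\theta$, so it is a polynomial in $X$ of degree at most $3m$. Taylor's theorem gives $|X'-X|\le\sqrt X|\zeta|+\zeta^2/4$, and hence
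$$\mathbb E(X'-X)^2\le C(X/m^2+1/m^4).$$

To remove the last term, let $\hat X$ have law $F_m(X)\delta_0+(1-F_m(X))\mathcal L_X$. By Proposition 3.2,
$$\mathbb E(\hat X-X)^2\le F_m(X)X^2+C(1-F_m(X))\left(\frac X{m^2}+\frac1{m^4}\right)\le\frac{CX}{m^2}.$$

It remains to realize this law. It has the form $\sum_{l\le4m}X^l\nu_l$ for fixed signed measures $\nu_l$ on $[0,1]$. For every $|\varphi|\le1$, the polynomial $\sum_lX^l\int\varphi\,d\nu_l$ is bounded by $1$ on $[0,1]$. So by Proposition 3.1, each $\nu_l$ has norm at most $3\cdot7^{4m}$.

Let $\Omega$ be the sum of these norms. Sample $(l,z)$ from $|\nu_l|(dz)/\Omega$ and call the bit procedure $l$ times. Output $z$, with weight $\Omega$ times the sign of $\nu_l$ at $z$ times the product of the bits. By Lemma 4.3, this has the required law. Its cost is at most $4mT+\log\Omega\le CmT$. ∎

**Lemma 6.3.** *Let a proper procedure of cost at most $T\ge1$ have output $\Delta\in[-1,1]$. For all integers $g\ge1$ and $k\ge0$, there is a proper procedure $\mathsf{Mean}(\Delta,g,k)$ of cost at most $\min\{g^2,C(k+1)^2g\}\,T$ such that*
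$$\|\mathsf{Mean}(\Delta,g,k)-\mathbb E\Delta\|\le C\sigma/g,\qquad\text{where }\sigma=\max\{\|\Delta\|,2^{-k}\}.$$
*The procedure does not need to know $\sigma$.*

*Proof.* Averaging $g^2$ calls achieves the first cost bound. For the second, let $I_i=(2^{-i-1},2^{-i}]$ for $0\le i<k$, and $I_k=(0,2^{-k}]$. For a sign $s$, form a bit by calling the procedure and returning $1$ with probability $2^is\Delta\,\mathbf 1[s\Delta\in I_i]$. Let $X_{i,s}$ be its mean. Then
$$\mathbb E\Delta=\sum_{i,s}s\,2^{-i}X_{i,s},\qquad X_{i,s}\le4^{i+1}\sigma^2.$$
The inequality is Chebyshev's for $i<k$, and follows from $\sigma\ge2^{-k}$ for $i=k$.

Estimate each $X_{i,s}$ by Lemma 6.2 with $m=(k+1)g$. Each of the $2(k+1)$ terms contributes error at most $C\sigma/((k+1)g)$ and cost at most $C(k+1)gT$. We use whichever of the two methods has the smaller cost bound. ∎

### 6.3 The recursion

The procedure $\mathsf{Est}(x,j)$ estimates $v(x)$ at precision level $j$. At the end state it returns $0$ without any draws. Elsewhere it uses $\mathsf{Diff}(u,k)$, which samples the correction from level $k-1$ to level $k$.

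> **Algorithm 2: $\mathsf{Diff}(u,k)$**
>
> 1. For $s=0,\dots,k$, call $\mathsf{Step}(u,2^s\tau)$, stopping at the first outcome $(r,y)\ne\bot$. If there is none, output $0$.
> 2. Set $Z_k=\min\{1,r+\mathsf{Est}(y,k)\}$.
> 3. If the successful index satisfies $s<k$, set $Z_{k-1}=\min\{1,r+\mathsf{Est}(y,k-1)\}$. Otherwise set $Z_{k-1}=0$.
> 4. Output $Z_k-Z_{k-1}$.

> **Algorithm 3: $\mathsf{Est}(x,j)$**
>
> 1. For $0\le k\le j$, set $g_k=2^{j-k}(j-k+1)^2$.
> 2. For each $u=(x,a)$, compute $\hat q(u)=\sum_{k=0}^j\mathsf{Mean}(\mathsf{Diff}(u,k),g_k,k)$.
> 3. Output $\max_a\hat q(x,a)$, clipped to $[0,1]$.

Both procedures are proper, by Lemma 4.3 and downward induction on the step. To describe their error, let $c_1$ be a large absolute constant. Set $t=0$ at the end state, and define
$$\sigma(u)^2=1+\frac1{\tau^2\rho(u)}+\mathbb E_{P_u}[t(y)^2],\qquad t(x)^2=c_1\sum_a\sigma(x,a)^2.$$

**Lemma 6.4 (Error).** *For all $x$ and $j$, we have $\|\mathsf{Est}(x,j)-v(x)\|\le2^{-j}t(x)$.*

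*Proof.* We use downward induction on the step, the end state being trivial. Fix $u=(x,a)$. Consider an infinite sequence of independent samples of $\mathsf{Step}(u,2^s\tau)$, and let $s^*$ be the first successful index. By Lemma 6.1, we may take the outcome $(r,y)\sim P_u$ to be independent of $s^*$, even when $s^*=\infty$. Define
$$Z=r+v(y),\qquad Z_k=\mathbf 1[s^*\le k]\min\{1,r+\mathsf{Est}(y,k)\},\qquad Z_{-1}=0,$$
with the samples of $\mathsf{Est}$ independent given $y$. Then $\mathsf{Diff}(u,k)$ has the law of $Z_k-Z_{k-1}$. Also $Z\in[0,1]$ and $\mathbb EZ=q(u)$.

Proposition 3.2 gives $\Pr[s^*>k]\le4^{-k}/(\tau^2\rho(u))$. With the induction hypothesis, this yields
$$\|Z_k-Z\|\le2^{-k}\sigma(u).$$
Consequently $\|\mathsf{Diff}(u,k)\|\le3\cdot2^{-k}\sigma(u)$. For $k=0$ this holds because $\sigma(u)\ge1$.

The means of $\mathsf{Diff}(u,0),\dots,\mathsf{Diff}(u,j)$ sum to $\mathbb EZ_j$. Lemma 6.3 therefore gives
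$$\|\hat q(u)-q(u)\|\le2^{-j}\sigma(u)+\sum_{k=0}^j\frac{C2^{-k}\sigma(u)}{2^{j-k}(j-k+1)^2}\le C2^{-j}\sigma(u).$$
The last constant does not depend on $c_1$, so we may take $c_1$ to be its square. The lemma follows from $|\mathsf{Est}(x,j)-v(x)|^2\le\sum_a|\hat q(x,a)-q(x,a)|^2$. ∎

**Lemma 6.5 (Cost).** *For an absolute constant $c_2\ge1$, all $x\in\mathcal X_h$ and all $j\le J$, the cost of $\mathsf{Est}(x,j)$ is at most both*
$$(c_2A)^{H+1-h}8^j\tau\qquad\text{and}\qquad(c_2A(J+1)^5)^{H+1-h}2^j\tau.$$

*Proof.* The cost of $\mathsf{Diff}(u,k)$ is at most $C2^k\tau$ plus that of two calls to $\mathsf{Est}$ at the next step, at levels at most $k$.

Suppose those calls cost at most $\beta8^k\tau$, with $\beta\ge1$. The first bound of Lemma 6.3 shows that $\mathsf{Est}(x,j)$ costs at most
$$CA\beta\tau\sum_{k\le j}4^{j-k}(j-k+1)^48^k\le c_2A\beta8^j\tau.$$
If instead they cost at most $\beta2^k\tau$, the second bound gives
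$$CA\beta\tau\sum_{k\le j}(k+1)^22^{j-k}(j-k+1)^22^k\le c_2A(J+1)^5\beta2^j\tau.$$
Both claims follow by downward induction. ∎

*Proof of Theorem 4.5.* Make one draw at the root. If it fails, output $0$. If it returns $x$, output $\mathsf{Est}(x,J)$. This procedure is proper and local, and Lemma 6.5 bounds its cost.

Let $E_h=\sum_{x\in\mathcal X_h}d(x)t(x)^2$. By Lemma 6.4, the mean is within $e^{-n_0}+2^{-J}\sqrt{E_1}$ of $V^*$. Since $1/(1-e^{-z})\le1+1/z$, at each step we have
$$\sum_{u\text{ at step }h}\frac{d(u)}{\tau^2\rho(u)}\le\frac{1+SA/n_0}{\tau^2}\le2.$$
Now (3.1) gives
$$E_h\le c_1B\sum_{u\text{ at step }h}d(u)\sigma(u)^2\le c_1B(3+E_{h+1}).$$
As $E_{H+1}=0$, we conclude that $E_1\le3(c_1B+1)^H$. ∎

## 7 Online lower bounds

We now prove Theorem 1.2 and Proposition 1.4. Rewards are no longer rescaled. All $o(1)$ terms are as $S\to\infty$, uniformly in $A$ and $H$.

### 7.1 The hard instances

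Duplicating actions or appending reward-free steps does not make estimation easier. We may thus assume $A\log\log S\le\log S$, since otherwise Theorem 1.2 follows from its case $A=2$, $H=1$. Set
$$\ell=\min\left\{H-1,\left\lceil\frac{2\log\log S}{\log A}\right\rceil\right\},\qquad M=A^\ell,$$
$$k=\left\lfloor\min\left\{\sqrt{\frac M{20}},\frac{\log S}{A\log\log S}\right\}\right\rfloor,\qquad L=\left\lceil\frac{100\log S}{k+1}\right\rceil.$$
These satisfy
$$M\le\log^3S,\qquad\ell\le3\log\log S,\qquad50A\log\log S\le L\le\frac{101\log S}{k+1}.\tag{7.1}$$
Also set
$$\Lambda=1+20L^2,\quad\lambda=\frac1{400L},\quad K=\lceil\log^7S\rceil,\quad N=\left\lfloor\frac S{MK}\right\rfloor,\quad R=\frac{\lambda K}2.$$
In particular, $R=\Omega(\log^6S)$.

**Arms.** Apply Proposition 3.3 to $1/x$ on $[1,\Lambda]$, with the points $1$ and $2$. We obtain variables $X_0,X_1$ whose moments agree up to order $L$, with $\mathbb E[1/X_0]-\mathbb E[1/X_1]\ge1/4$.

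For $z\in\{0,1\}$, let $U^{(z)}$ equal $X_z$ with conditional probability $1/X_z$, and $0$ otherwise. Then $\mathbb E(U^{(z)})^j=\mathbb EX_z^{j-1}$ for $j\ge1$. So both variables have mean $1$, and their moments agree up to order $L$. Writing $\pi_z=\Pr[U^{(z)}=0]$, we have
$$\pi_1-\pi_0\ge1/4,\qquad\mathbb E\max\{U^{(z)},1\}=1+\pi_z.$$

An *arm of type $z$* has $K$ states $y$, with independent weights $U_y$ distributed as $U^{(z)}$. Let $\Sigma=\sum_y(U_y+1)$. An episode entering the arm gets state $y$ and hidden label $1$ with probability $U_y/\Sigma$. It gets state $y$ and hidden label $2$ with probability $1/\Sigma$. The agent sees $y$ and earns reward $1$ exactly when its action equals the label. This specifies a Bernoulli reward for each state and action. The optimal value of the arm is $\sum_y\max\{U_y,1\}/\Sigma$.

**Blocks.** Apply Proposition 3.3 to $f(p)=1-(1-p)^M$ on $[0,1]$, with the points $0$ and $1/M$. We obtain distributions $\mathcal P_0,\mathcal P_1$ whose moments agree up to order $k$, with $\mathbb E_{\mathcal P_1}f-\mathbb E_{\mathcal P_0}f\ge1/4$.

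There are $N$ independent *blocks*, each with $M$ arms indexed by $\mathbb Z_A^\ell$. Under hypothesis $b\in\{0,1\}$, each block samples $p\sim\mathcal P_b$ and gives its arms independent $\mathrm{Bernoulli}(p)$ types.

**Routing.** At each step $h\le\ell+1$, every block has one *node* for each $w\in\mathbb Z_A^\ell$. The nodes at step $\ell+1$ are the arms. A node at an earlier step has $K$ states, and an episode entering it lands on a uniformly random one.

Episodes begin by entering a uniformly random node of step $1$. Each state at a step $h\le\ell$ has a fixed hidden shift in $\mathbb Z_A$, chosen uniformly and independently. Identifying actions with $\mathbb Z_A$, action $a$ replaces $w_h$ by $a$ plus this shift. The episode then enters the resulting node of the same block at step $h+1$.

Only step $\ell+1$ carries rewards. Every step has at most $NMK\le S$ states.

### 7.2 Analysis

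**Lemma 7.1 (Value gap).** *There are numbers $v_0,v_1$ with $v_1-v_0\ge1/32$ such that, under hypothesis $b$, we have $V^*=v_b+o(1)$ with probability $1-o(1)$.*

*Proof.* The weights are $O(\log^2S)$ and $K\ge\log^7S$. By Hoeffding's inequality and a union bound, with probability $1-o(1)$ every arm of type $z$ has value $(1+\pi_z)/2+o(1)$.

The optimal policy knows the shifts, so it can reach any arm of its block. The fraction of blocks containing an arm of type $1$ concentrates around $\mathbb E_{\mathcal P_b}f$. We may therefore take
$$v_b=\frac{1+\pi_0}2+\frac{\pi_1-\pi_0}2\,\mathbb E_{\mathcal P_b}f.\qquad∎$$

The *table* of an arm contains, independently for each $y$, a $\mathrm{Poi}(\lambda U_y)$ number of entries $(y,1)$ and a $\mathrm{Poi}(\lambda)$ number of entries $(y,2)$. Given the weights, a random ordering of the table is a sequence of $\mathrm{Poi}(\lambda\Sigma)$ independent state–label samples from the arm. Since $\Sigma\ge K$, with probability $1-o(1)$ every table has at least $R$ entries.

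**Lemma 7.2 (The tables hide the hypothesis).** *The joint laws of all tables under the two hypotheses have total variation distance $o(1)$.*

*Proof.* Expand each Poisson probability as
$$\frac{e^{-x}x^j}{j!}=\sum_{i\ge j}(-1)^{i-j}\binom ij\frac{x^i}{i!}.$$
The moments of $U^{(0)}$ and $U^{(1)}$ agree up to order $L$. Hence the $\ell_1$ distance between the mixtures $\mathrm{Poi}(\lambda U^{(0)})$ and $\mathrm{Poi}(\lambda U^{(1)})$ is at most
$$\sum_{i>L}\frac{(2\lambda\Lambda)^i}{i!}\le\sum_{i>L}\left(\frac{2e\lambda\Lambda}L\right)^i\le2^{-L}.$$
Let $\mathcal O_z$ be the law of the table of a type-$z$ arm. Then $\|\mathcal O_1-\mathcal O_0\|_1\le K2^{-L}$.

Under hypothesis $b$, the tables of a block have law
$$\mathbb E_{p\sim\mathcal P_b}\big(\mathcal O_0+p(\mathcal O_1-\mathcal O_0)\big)^{\otimes M}.$$
Expand this in powers of $p$. The terms of degree at most $k$ agree under the two hypotheses. By (7.1), $MK2^{-L}\le2^{-L/2}$. So the $\ell_1$ distance for one block is at most
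$$\sum_{i>k}\binom Mi(K2^{-L})^i\le2\cdot2^{-L(k+1)/2}\le2S^{-50}.$$
Summing over the blocks completes the proof. ∎

**Lemma 7.3 (The agent cannot concentrate).** *Fix the arms. If an online algorithm uses at most $RNM/4$ episodes, then with probability $1-o(1)$ no node is entered more than $R$ times.*

*Proof.* Stop the interaction after the first episode at whose end some node has been entered more than $R$ times. Before then, at most a fraction $R/K=\lambda/2$ of the states in any node have been visited. The shifts of unvisited states remain independent and uniform given the history.

Fix a target node at step $h$. To enter it, an episode must start in the correct block, with the correct coordinates $w_h,\dots,w_\ell$. It must then write the correct symbol at each of the first $h-1$ steps. At an unvisited state the written symbol is uniform, whatever action is chosen. Each such step therefore succeeds with conditional probability at most $1/A+\lambda/2$. By (7.1), the probability of entering the target, given all earlier episodes, is at most
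$$\frac{(1/A+\lambda/2)^{h-1}}{NA^{\ell-h+1}}\le\frac{(1+A\lambda/2)^\ell}{NM}\le\frac2{NM}.$$

In the stopped interaction, the number of entries to the target is thus dominated by a binomial variable with mean at most $R/2$. It exceeds $R$ with probability at most $e^{-R/6}$. A union bound over the at most $(\ell+1)S$ nodes finishes the proof. ∎

### 7.3 Proofs of the lower bounds

*Proof of Theorem 1.2.* Suppose an algorithm has error $1/200$ and uses at most $RNM/4$ episodes. By Chebyshev's inequality, its output is within $1/100$ of $V^*$ with probability at least $3/4$. By Lemma 7.1, comparing the output with $(v_0+v_1)/2$ identifies either hypothesis with probability at least $3/4-o(1)$.

We can simulate this test from the tables alone. Choose the shifts, simulate the routing, and serve each entry to an arm with the next sample in a random ordering of its table. Abort if a table runs out. Extending each ordering to an infinite independent sequence couples this simulation with the real interaction. By Lemma 7.3 and the bound on the table sizes, it aborts with probability $o(1)$. This contradicts Lemma 7.2.

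The number of episodes therefore exceeds
$$\frac{RNM}4\ge\frac{\lambda S}{16}\ge\frac{c(k+1)S}{\log S}.$$
Finally, $k+1\ge\min\{\sqrt{M/20},\log S/(A\log\log S)\}$ and $\sqrt M\ge\min\{A^{(H-1)/2},\log S\}$. This gives the stated bound. ∎

*Proof of Proposition 1.4.* We use the following consequence of [JHW18, Theorem 3]. For $S/\log S\le n\le S\log S$, there is a known distribution $Q$ on $S$ points such that every estimator of $\|P-Q\|_1$ from $\mathrm{Poi}(2n)$ samples of $P$ has worst-case mean squared error at least $cS/(n\log S)$.

Consider the one-step MDP that picks a uniform label in $\{1,2\}$, samples its state from $P$ or $Q$ accordingly, and rewards the action equal to the label. Its optimal value is $1/2+\|P-Q\|_1/4$. Each online episode can be simulated with at most one sample of $P$, and at least $n$ samples are available except with probability $e^{-n/4}$.

An online algorithm with $n$ episodes and error $\epsilon$ therefore satisfies
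$$16\epsilon^2+4e^{-n/4}\ge\frac{cS}{n\log S}.$$
For a small enough constant $c'$, this fails at $n=\lfloor c'S/(\epsilon^2\log S)\rfloor$. That value lies in the permitted range when $\epsilon\ge1/\log S$ and $\epsilon$ is below a small absolute constant. ∎
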